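\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{enumitem}

\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\calO}{\mathcal O}
\newcommand{\calE}{\mathcal E}
\newcommand{\calI}{\mathcal I}
\newcommand{\calN}{\mathcal N}
\newcommand{\scrG}{\mathscr G}
\newcommand{\grp}{\mathfrak p}
\newcommand{\grk}{\mathfrak k}
\newcommand{\grN}{\mathfrak N}
\newcommand{\bfx}{\mathbf x}
\newcommand{\wh}{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
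\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\title[Optimal spinor selectivity in any degree]{Optimal spinor
selectivity for Bass orders in central simple algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a central simple algebra of any degree over a global field
$F$, let $\scrG$ be a genus of Bass orders in $A$, and let $B$ be an
order in a separable quadratic subfield of $A$. We decide, in terms of
explicit local invariants, when $B$ is optimally spinor selective for
$\scrG$. Nothing is assumed about the dyadic primes or the local
indices of $A$. This extends the theorem of Peng and Xue, in which $A$
is a quaternion algebra over a number field and $\scrG$ is restricted
at the dyadic primes. We also settle the case of a Bass order $B$ in a
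subfield of odd prime degree. In composite degree the selected spinor
genera need not form a coset: we exhibit a quartic Bass order that
embeds optimally into exactly three of the four types in a genus of
Bass orders.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a global field and $A$ a central simple $F$-algebra of
degree $n\geq 2$. Fix a genus $\scrG$ of orders in $A$, a separable
subfield $K\subset A$, and an order $B$ in $K$. An $F$-embedding
$\varphi:K\to A$ is an \emph{optimal embedding} of $B$ into
$\calO\in\scrG$ if $\varphi^{-1}(\calO)=B$.

\begin{que}\label{que}
Suppose that $B$ embeds optimally into one member of $\scrG$. Which
spinor genera in $\scrG$ contain such a member?
\end{que}

If $A$ satisfies the Eichler condition, as it always does when $F$ is a
number field and $n>2$, then spinor genera are conjugacy classes by
strong approximation. The question then asks which members of $\scrG$
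admit an optimal embedding of $B$.

The subject goes back to Chevalley \cite{Ch} and to Chinburg and
Friedman \cite{CF}. For Eichler orders in quaternion algebras,
Question~\ref{que} was answered by Maclachlan \cite{Mac} in square-free
level, and by Arenas, Arenas-Carmona and Contreras \cite{AAC} and Voight
\cite[Chapter~31]{Vo} in general. Xue and Yu \cite{XY} reduced it, for
any quaternion order, to a local problem at the primes of Eichler
invariant zero. Peng and Xue \cite{PX} solved that problem for
quaternion Bass orders whose reduced discriminant has exponent $2$ at
each dyadic prime of Eichler invariant zero. The closely related problem
of primitive representations by spinor genera of ternary forms was
treated by Earnest, Hsia and Hung \cite{EHH}, with local computations at
nondyadic and unramified dyadic primes.

In higher degree, most work concerns embeddings that need not be
optimal; see Arenas-Carmona \cite{AC03,AC12}, Linowitz and Shemanske
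\cite{LS}, and Xie and Xu \cite{XX}. For optimal embeddings, Yang
\cite{Ya} has recently treated maximal orders in degree three.

We answer Question~\ref{que} for every genus of Bass orders, in every
degree $n$, when $B$ is a Bass order and $[K:F]$ is prime
(Theorem~\ref{thm:main}). All quadratic orders are Bass, so this
contains the main theorem of \cite{PX}, now without its dyadic
hypothesis. All hereditary orders are Bass as well. For $n>2$ the answer
has new features. Inert primes dividing the conductor of $B$ destroy
selectivity except in two families of orders, while the exceptions found
in \cite{PX} at small residue fields disappear.

One would like the same kind of theorem for Bass orders $B$ in arbitrary
subfields. Its basic conclusion, that the selected spinor genera form a
coset, holds in many cases (Proposition~\ref{prop:coset}) but is false
in general (Proposition~\ref{prop:counter}). We do not give an explicit
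criterion when $[K:F]$ is composite.

The main theorem is stated in \S\ref{sec:main}. In \S\ref{sec:bass} we
put local Bass orders in a normal form. The proof occupies
\S\ref{sec:proof} and has three steps. Examples, and the results on
composite degree, are in \S\ref{sec:ex}.

\medskip
\textbf{Notation.} We fix a finite nonempty set $S_\infty$ of places of
$F$ containing the archimedean ones, and write $O_F$ for the ring of
$S_\infty$-integers. A \emph{prime} is a maximal ideal of $O_F$, and an
\emph{order} is an $O_F$-order of full rank. A subscript $\grp$ denotes
completion, and a hat denotes the restricted product over all primes. We
write $\Nr$ for the reduced norm and $\calN(\calO)$ for the normalizer
of an order. A local field $F$ has valuation $\ord$, uniformizer $\pi$
and residue field $\grk$ of size $q$. A central division algebra $D$
over it has index $d$, maximal order $O_D$, uniformizer $\Pi$ and
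residue field $\grk_D$. For $k\geq0$ we put
\[
\calI_k=\begin{bmatrix}O_D&O_D\\ \Pi^kO_D&O_D\end{bmatrix}
\subset\Mat_2(D).
\]

\section{Basic notions and the main theorem}\label{sec:main}

Two members $\calO,\calO'$ of $\scrG$ satisfy
$\wh\calO'=g\wh\calO g^{-1}$ for some $g\in\wh A^\times$. They lie in
the same \emph{spinor genus} if $g$ can be taken in $A^\times\wh A^1$,
where $\wh A^1$ is the kernel of $\Nr$. The \emph{spinor genus field}
$\Sigma=\Sigma_\scrG$ is the class field of the idele group
\begin{equation}\label{eq:Sigma}
F^\times\cdot\prod_{v\in S_\infty}\Nr(A_v^\times)\cdot
\Nr(\calN(\wh\calO)).
\end{equation}
Let $\rho(\calO,\calO')\in\Gal(\Sigma/F)$ be the Artin symbol of
$\Nr(g)$. Through $\rho$, the spinor genera in $\scrG$ form a principal
homogeneous space under $\Gal(\Sigma/F)$. This is a standard consequence
of the Hasse--Schilling--Maass theorem; see \cite[\S2]{AC03}.

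\begin{defn}
Put $\Delta(B,\calO)=1$ if $B$ embeds optimally into some order in the
spinor genus of $\calO$, and call this spinor genus \emph{selected}.
Otherwise put $\Delta(B,\calO)=0$. The order $B$ is \emph{optimally
spinor selective} for $\scrG$ if $\Delta(B,\cdot)$ is not constant on
$\scrG$.
\end{defn}

Let $\Emb(B_\grp,\calO_\grp)$ be the set of optimal embeddings of
$B_\grp$ into $\calO_\grp$ that are $A_\grp^\times$-conjugate to the
inclusion $K_\grp\subset A_\grp$. The conjugacy is automatic when
$K_\grp$ is a field. No spinor genus is selected unless
\begin{equation}\label{eq:local}
\Emb(B_\grp,\calO_\grp)\neq\emptyset\quad\text{for every prime }\grp.
\end{equation}

An order is \emph{Gorenstein} if its $O_F$-dual is a projective module
over it, and \emph{Bass} if all orders containing it are Gorenstein.
Both properties are local. We now attach invariants to a Bass order
$\calO$ at a prime $\grp$; the assertions made here are justified in
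\S\ref{sec:bass}. Write $A_\grp=\Mat_h(D)$, so that $n=hd$. For a
primitive idempotent $e\in\calO_\grp$, the ring $\Lambda=e\calO_\grp e$
is a local order in $A_0=eA_\grp e\simeq\Mat_{h_0}(D)$. Put
\[
f=[\Lambda/\rad\Lambda:\grk].
\]
If $\Lambda=O_D$, we say that $\calO_\grp$ has \emph{type M}. Otherwise
$\calO_\grp\simeq\Mat_r(\Lambda)$ for some $r$. In that case, replacing
an order repeatedly by the left order of its radical leads from
$\Lambda$ to a hereditary order $\Omega$, first reached after $m\geq1$
steps. Put $J=\rad\Omega$. The possibilities are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|}
\hline
\text{type}&\Omega&h_0&f\\ \hline
\mathrm M&\text{--}&1&d\\
\mathrm U&\Mat_2(O_D)&2&2d\\
\mathrm C&O_D&1&d\\
\mathrm R&O_D&1&d/2\\
\mathrm R&\calI_1&2&d\\ \hline
\end{array}
\]
In type R with $m\geq2$ there is a totally ramified quadratic subfield
$M\subset A_0$ whose centralizer $C$ is a division algebra with
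$\Lambda=O_C+J^m$. We fix any such $M$ and call it the \emph{core}. It
need not be unique, and the theorem holds for every choice.

If $[K:F]=2$, let $i$ be the exponent of $\grp$ in the conductor of $B$,
let $\delta$ be its exponent in the discriminant of $K/F$, and let
$\chi$ be the character of $F_\grp^\times$ attached to $K_\grp$. All of
$q,d,h_0,f,m,i,\delta,\chi$ depend on $\grp$.

\begin{thm}\label{thm:main}
Let $\scrG$ be a genus of Bass orders in $A$, and let $\calO\in\scrG$.
Let $K\subset A$ be separable of prime degree $\ell$ over $F$, and let
$B$ be a Bass order in $K$ satisfying \eqref{eq:local}.
\begin{enumerate}[label=\textup{(\Roman*)},leftmargin=*]
\item Let $\ell=2$. Then $B$ is optimally spinor selective for $\scrG$
if and only if the following three conditions hold.
\begin{enumerate}
\item[$(\infty)$] Each place in $S_\infty$ that does not split in $K$ is
a real place ramified in $A$.
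\item[\textup{(a)}] At each prime inert in $K$, one of the following
holds:
\begin{enumerate}
\item[\textup{(a1)}] $i=0$, and $f$ is odd or $h_0=2$;
\item[\textup{(a2)}] $i\geq1$, $d$ is odd, $\calO_\grp$ has type U, and
$m\geq id$;
\item[\textup{(a3)}] $i\geq1$, $d$ is odd, and
$\calO_\grp\simeq\calI_{2id}$;
\item[\textup{(a4)}] $i\geq1$, $n=2$, $d=1$, and $\calO_\grp$ has type U
or is isomorphic to $\calI_k$ with $k$ even.
\end{enumerate}
\item[\textup{(b)}] At each prime ramified in $K$, the order
$\calO_\grp$ has type R with $m\geq2$, its core is isomorphic to
$K_\grp$, we have $\chi(-1)^f=(-1)^{h_0}$, and one of the following
holds:
\begin{enumerate}
\item[\textup{(b1)}] $m>f(2i+3\delta-2)$;
\item[\textup{(b2)}] $n=2$, $i\geq1$, $q^\delta\leq5$, and
$m=2i+3\delta-3$.
\end{enumerate}
\end{enumerate}
\item Let $\ell$ be odd. Then $B$ is optimally spinor selective for
$\scrG$ if and only if $K/F$ is cyclic, unramified and split at
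$S_\infty$, and $\ell\nmid d$ at every prime inert in $K$.
\item If $B$ is optimally spinor selective, then $K\subseteq\Sigma$ and
the selected spinor genera form one orbit of $\Gal(\Sigma/K)$. Their
proportion is thus $1/\ell$. For $\ell=2$ this says that
$\Delta(B,\calO')=\Delta(B,\calO)+\rho(\calO,\calO')|_K$ in $\Z/2\Z$.
\end{enumerate}
\end{thm}

The Bass hypothesis on $B$ is empty for $\ell=2$. It cannot be dropped
for $\ell=3$, where the proportion $2/3$ occurs \cite{Ya}.

For $n=2$, type R means Eichler invariant zero, and the exponent of
$\grp$ in the reduced discriminant is then $n_\grp(\calO)=m+1$.

\begin{cor}\label{cor:quat}
Let $n=2$ in Theorem~\ref{thm:main}. Then $B$ is optimally spinor
selective if and only if $K\subseteq\Sigma$ and, at every prime ramified
in $K$, either $n_\grp(\calO)\geq2i+3\delta$, or else $i\geq1$,
$q^\delta\leq5$ and $n_\grp(\calO)=2i+3\delta-2$.
\end{cor}

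For $\delta=1$ these are the conditions of \cite{PX}. The dyadic primes
contribute one further exception, $q=\delta=2$.

\section{Bass orders in central simple algebras}\label{sec:bass}

In this section $F$ is a nonarchimedean local field. We use the
structure of division algebras and hereditary orders from
\cite[\S\S14, 39]{Re}, including the fact that an order is hereditary if
its radical is projective. The following theorem is due to Drozd,
Kirichenko and Roiter \cite{DKR}; see also \cite[\S4]{Dr}.

\begin{thm}\label{thm:DKR}
A Bass order in $\Mat_h(D)$ is hereditary, or Morita equivalent to some
$\calI_k$, or Morita equivalent to a local Bass order.
\end{thm}

Thus an order of type M is conjugate to a block order with entries in
$O_D$ on and above the block diagonal and in $\Pi^kO_D$ below it, where
$k=1$ or there are just two blocks. Every other Bass order is
$\Mat_r(\Lambda)$ with $\Lambda$ local, Bass and not hereditary. Such
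$\Lambda$ are studied in \cite{DKR,HN}, and in \cite{Br} for quaternion
algebras. We derive the normal form that we need by the method of chains
of overorders used there.

Put $\kappa=\Lambda/\rad\Lambda$. By Hensel's lemma, $\Lambda$ contains
$O_L$ for an unramified field $L/F$ with residue field $\kappa$.

\begin{prop}\label{prop:form}
Let $\Lambda=\Lambda_m\subset\dots\subset\Lambda_0=\Omega$ be the chain
of \S\ref{sec:main}, and put $\grN=\rad\Lambda_1$. Then $\Lambda$ has
type U, C or R. We have $\grN=J^2$ in type C and $\grN=J$ otherwise.
There is $t\in\Lambda$ with $\grN=t\Omega=\Omega t$ such that
\begin{equation}\label{eq:form}
\Lambda=\Bigl\{\sum_{k<m}a_kt^k+z \Bigm|
a_k\in O_L^\times\cup\{0\},\ z\in\grN^m\Bigr\}.
\end{equation}
If $m\geq2$, then $t$ can be chosen to normalize $L$.
\end{prop}

\begin{proof}
Let $\Gamma$ be any local nonhereditary Bass order, with radical $R$ and
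residue field $\kappa$. Its trace dual is free, say
$\Gamma^\vee=\Gamma\gamma$. It is a bimodule, so $\gamma$ normalizes
$\Gamma$. Put $\Gamma'=(R\gamma)^\vee$. Then $\Gamma'/\Gamma$ has
$|\kappa|$ elements and is killed by $R$ on both sides. If
$R\Gamma'=\Gamma$, then $Rb$ contains a unit for some $b\in\Gamma'$. So
$R=\Gamma b^{-1}$ is projective, which is excluded. Hence $R\Gamma'=R$,
and likewise $\Gamma'R=R$. Conversely, $xR\subseteq R$ implies
$xR\gamma\subseteq\Gamma^\vee$, and so $x\in\Gamma'$. Therefore
$\Gamma'$ is the left order of $R$, and $R\subseteq\rad\Gamma'$ is a
two-sided ideal of index $|\kappa|^2$. Since $\Gamma'$ is Gorenstein,
$R\simeq\Gamma'^\vee$ is a projective left $\Gamma'$-module. If
$R=\rad\Gamma'$, then $\Gamma'$ is hereditary. If not, $\Gamma'$ is
local with residue field $\kappa$.

It follows that the chain is finite, and that $\Lambda_k$ is local with
residue field $\kappa$ for $k\geq1$. If $\grN\neq J$, then $\Omega$ is
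local with residue field $\kappa$, so $\Omega=O_D$ and $\grN=J^2$. If
$\grN=J$, the semisimple ring $\Omega/J$ has dimension two over
$\kappa$. It is then a quadratic field extension of $\kappa$, or
$\kappa\times\kappa$, or $\Mat_2(\grk_D)$ with $|\kappa|=|\grk_D|^2$.
These are the cases in the table.

For $m=1$, take any generator $t$ of $\grN$. Let $m\geq2$. Then
$\rad\Lambda$ is free of rank one over the local ring $\Lambda_{m-1}$.
As an $O_L$-bimodule it is the direct sum, over $\sigma\in\Gal(L/F)$, of
the eigenspaces $\{x\mid xa=\sigma(a)x\text{ for }a\in L\}$. So it has a
generator $t$ in one of these. For $1\leq k\leq m$ we have
$\Lambda_{k-1}t\subseteq\rad\Lambda_k$. Both have index $|\kappa|^2$ in
$\Lambda_{k-1}$, because $[\Gamma:\Gamma t]$ is the same for all orders
$\Gamma\ni t$. Hence $\rad\Lambda_k=\Lambda_{k-1}t$, which gives
\eqref{eq:form} by induction. Finally
$t\Omega\subseteq\grN=\Omega t$, with equality by indices.
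\end{proof}

We record two consequences of \eqref{eq:form}:
\begin{gather}
\Lambda\smallsetminus\grN^m\subseteq\bigcup_{0\leq k<m}\Omega^\times t^k,
\label{eq:lead}\\
\dim_\kappa(\Lambda\cap\grN^k)/(\Lambda\cap\grN^{k+1})=1
\qquad(0\leq k<m).\label{eq:gr}
\end{gather}
Let $v(x)=\sup\{k\mid x\in J^k\}$ for $x\in A_0$. For a matrix over
$A_0$, let $v$ be the minimum over its entries.

\begin{lem}\label{lem:core}
Let $\Lambda$ have type R with $m\geq2$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item A core $M$ exists. For any core, we may take $L\subset C$ and take
for $t$ a uniformizer of $C$ such that $w=t^f$ is a uniformizer of $M$.
\item Suppose that $M/F$ is separable, with character $\chi$, and let
$Q$ be the centralizer of $L$ in $A_0$. There are $\theta\in\Omega\cap Q$
and $j\in\Omega^\times\cap Q$ with
\[
\Omega=O_C\oplus O_C\theta,\qquad w\theta-\theta w=wj,\qquad
jw=\bar wj.
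\]
The element $j$ normalizes $\Lambda$, and $j^2\in L$. With
$\chi_L=\chi\circ\Nm_{L/F}$,
\begin{equation}\label{eq:sign}
\chi(\Nr j)=\chi_L(-j^2)=\chi(-1)^f(-1)^{h_0}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) The algebra $A_0$ has degree $2f$, and $J^{2f}=\pi\Omega$. So the
reduced characteristic polynomial of $t$ is Eisenstein, and $F(t)$ is a
totally ramified maximal subfield. Consider the ring
$C=\sum_{k<2f}Lt^k$. The nonzero terms of an element $x\neq0$ of $C$
have distinct values of $v$, so $x\in\Omega^\times t^{v(x)}$. Hence $C$
is a division algebra of dimension $2f^2$ with $O_C=\sum O_Lt^k$, and
$\Lambda=O_C+J^m$. Its center $M$ lies in $F(t)$ and contains
$t^f\notin F$. As $[LM:M]=f$, we have $[C:M]\geq f^2$. Thus $[M:F]=2$,
and $C$ is the centralizer of $M$.

Given any core, choose $L\subset C$ and a uniformizer $t$ of $C$
normalizing $L$. Then $t^f\in M$. Also $t\in J$ and $\ord\Nr(t)=1$, so
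$t$ generates $J$.

(2) The algebra $Q$ is a quaternion algebra over $L$. Since $\Omega/J$
is commutative, the eigenspace $\Omega\cap Q$ of the $O_L$-bimodule
$\Omega$ maps onto it. Choose $\theta\in\Omega\cap Q$ with residue
outside $\kappa$. Nakayama's lemma gives $\Omega=O_C\oplus O_C\theta$.
For both $O_D$ and $\calI_1$, a generator of $J$ acts on $\Omega/J$ with
order $2f$. So $w$ induces the nontrivial $\kappa$-automorphism, and
$j=\theta-w^{-1}\theta w$ is a unit. The quadratic equation of $w$ gives
$jw=\bar wj$. Hence $j$ normalizes $O_C$ and $\Lambda$, and
$Q=LM\oplus LMj$ with $j^2\in L$.

We have $\Nr j=\Nm_{L/F}(-j^2)$, and $\chi_L$ is the character of
$LM/L$. So $\chi_L(j^2)=1$ exactly when $Q$ is split. If $h_0=1$, then
$Q$ is a division algebra. If $h_0=2$, a nontrivial idempotent of
$\Omega/J$ lifts to $Q$. This proves \eqref{eq:sign}.
\end{proof}

We have $\Nr(C^\times)=\Nm_{M/F}(M^\times)$. This group has index two in
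$F^\times$ if $M/F$ is separable, and equals $F^\times$ otherwise.

\begin{lem}\label{lem:facts}
Let $\calO$ be a Bass order.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The index of $\Nr(\calO^\times)$ in $O_F^\times$ is at most $2$,
and it is $1$ unless the type is R.
\item If $h_0=1$, then $\calN(\Lambda)$ has an element $g$ with
$\ord\Nr(g)=1$.
\item In type U with $d$ even, and in type C with $d$ odd,
$\pi\Omega\subseteq\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Outside type R, $\Lambda$ contains the integers of an unramified
maximal subfield of $A_0$. In type R, use $O_C^\times$ if $m\geq2$. If
$m=1$, use $\Nr(O_L^\times)=O_F^{\times2}$ and $\Nr(1+J)=1+\pi O_F$.

(2) This is clear in type M. In type R take $g=t$; when $m=1$, note that
$\kappa$ is the only subfield of index two in $\grk_D$. In type C choose
$\Pi$ normalizing $L$. If $m\geq2$, then $t\in O_L^\times\Pi^2$. So for
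every $m$, \eqref{eq:form} shows that $\Pi$ normalizes $\Lambda$.

(3) It suffices to show that $\pi\in\grN^m$. In type C this follows from
\eqref{eq:lead}, since $v(\pi)=d$ is odd and $v(t)=2$. In type U suppose
that $m>d$. By \eqref{eq:gr}, $\pi\equiv at^d\pmod{J^{d+1}}$ with
$a\in O_L^\times$, so $t^d$ acts trivially on $\kappa$. But $t$ acts on
the center $\grk_D\subset\kappa$ of $\Omega/J$ as a generator of
$\Gal(\grk_D/\grk)$. As $d$ is even, it acts on $\kappa$ with order
$2d$, a contradiction.
\end{proof}

For commutative orders we use one fact: $B\subset K$ is Bass if and only
if $O_K/B$ is a cyclic $B$-module \cite[Theorem~2.1]{LW}. For a Bass
order $B$ it follows that
\begin{equation}\label{eq:res}
[O_K/\mathfrak P:B/(B\cap\mathfrak P)]\leq2
\quad\text{for every maximal ideal $\mathfrak P$ of $O_K$}.
\end{equation}

\section{The proof of the main theorem}\label{sec:proof}

\subsection{Step (I): reduction to the local case}
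Let $F$ be global, and let $K$ have any degree for the moment. Assume
\eqref{eq:local}. Put $E=K\cap\Sigma$ and
\[
\calE_\grp=\{g\in A_\grp^\times\mid K_\grp\cap g\calO_\grp g^{-1}=B_\grp\}.
\]
Let $S_\grp\subseteq\Gal(E/F)$ be the image of $\Nr(\calE_\grp)$ under
the local Artin map. It is a nonempty subset of the decomposition group.
The next lemma is the usual reduction; compare \cite{AC03,Vo,XY}.

\begin{lem}\label{lem:global}
We have $\Delta(B,\calO')=1$ if and only if
$\rho(\calO,\calO')|_E=\prod_\grp s_\grp$ for some $s_\grp\in S_\grp$,
almost all equal to $1$.
\end{lem}

\begin{proof}
By the Skolem--Noether theorem, the selected spinor genera are those of
the orders $A\cap g\wh\calO g^{-1}$ with
$g\in\wh\calE=\wh A^\times\cap\prod\calE_\grp$. We have
$1\in\calE_\grp$ for almost all $\grp$, so the image of $\Nr(\wh\calE)$
in $\Gal(E/F)$ is the stated set of products. If $Z$ is the centralizer
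of $K$, then $\wh Z^\times\wh\calE=\wh\calE$. The Artin image of
$\Nr(\wh Z^\times)=\Nm_{K/F}(\wh K^\times)$ is $\Gal(\Sigma/E)$. So the
image of $\Nr(\wh\calE)$ in $\Gal(\Sigma/F)$ is a union of cosets of
this subgroup.
\end{proof}

Until the end of Step (III), $F$ is local and $\calO$ is a Bass order in
$A=\Mat_h(D)$. Except in Lemma~\ref{lem:max}, $K/F$ is a separable
quadratic field extension with character $\chi$. Write $O_K=O_F[\omega]$,
with $\omega$ a uniformizer if $K/F$ is ramified, and identify an
embedding $\varphi$ with $y=\varphi(\omega)$. It maps
$B=O_F[\pi^i\omega]$ into $\calO$ when $\pi^iy\in\calO$. It is optimal
when in addition $i=0$ or $\pi^{i-1}y\notin\calO$. We assume that
$\Emb(B,\calO)\neq\emptyset$.

Let $\eta=\chi\circ\Nr$ on $A^\times$, and let $\eta_0$ be the same
character for $A_0$. As $\eta$ is trivial on the centralizer $Z^\times$
of $K$, the embeddings fall into two \emph{classes}, with $y$ and
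$gyg^{-1}$ in the same class exactly when $\eta(g)=1$. We call
$(B,\calO)$ \emph{pure} if $\Emb(B,\calO)$ meets only one class, and
\emph{mixed} otherwise. If $E=K$, purity at a nonsplit prime means that
$S_\grp$ has one element. Clearly
\begin{equation}\label{eq:norm}
(B,\calO)\text{ pure}\ \Longrightarrow\ \eta(\calN(\calO))=1.
\end{equation}

The algebra $Z$ is a division algebra only if $h=1$, or $h=2$ and $d$ is
odd. In all other cases optimality can be ignored.

\begin{lem}\label{lem:opt}
If $Z$ is not a division algebra, every embedding of $B$ into $\calO$
lies in the class of an optimal one.
\end{lem}

\begin{proof}
Suppose that $y$ is not optimal, so that $\pi^{i-1}y\in\calO$. Let
$e\neq0,1$ be an idempotent commuting with $y$. The centralizer of $y$
in $eA(1-e)$ has half the dimension of this space, so some
$u\in eA(1-e)$ does not commute with $y$. Scale $u$ so that
$\pi^i(uy-yu)\in\calO\smallsetminus\pi\calO$. Since $u^2=uyu=0$, the
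embedding $(1+u)y(1+u)^{-1}=y+uy-yu$ is optimal, and $\Nr(1+u)=1$.
\end{proof}

In particular, if $Z$ is not a division algebra and $B$ embeds into
$\Lambda$ in both classes of $A_0$, then diagonal embeddings show that
$(B,\calO)$ is mixed.

Let $X^2-a_1X+a_0$ be the minimal polynomial of $\pi^i\omega$. For
$z\in A_0^\times$, we obtain an embedding $K\to\Mat_2(A_0)$ by sending
$\pi^i\omega$ to
\[
\bfx(z)=\begin{bmatrix}0&-a_0z^{-1}\\ z&a_1\end{bmatrix}
=\diag(1,z)\,\bfx(1)\,\diag(1,z)^{-1}.
\]
It lies in the class of $\bfx(1)$ exactly when $\eta_0(z)=1$.

\begin{lem}\label{lem:t}
Let $\calO$ have type R with $m\geq2$. Suppose that $K/F$ is ramified or
$i\geq1$. If $(B,\calO)$ is pure, then $\eta_0(t)=1$.
\end{lem}

\begin{proof}
If $r$ is odd, apply \eqref{eq:norm} to $\diag(t,\dots,t)$. Let $r$ be
even. As $\pi\mid a_0$, both $\bfx(1)$ and $\bfx(t)$ lie in
$\Mat_2(O_C)$. Complete each by $r/2-1$ diagonal blocks $\bfx(1)$.
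Lemma~\ref{lem:opt} applies, because $K$ embeds into $A_0$ and $r\geq2$.
\end{proof}

\subsection{Step (II): the inert primes}
Here $K/F$ is unramified. In the quadratic case
$\eta(g)=(-1)^{\ord\Nr(g)}$.

\begin{lem}\label{lem:max}
Let $K/F$ be unramified of prime degree $\ell$, and let
$O_K\subset\calO$. The set
$\{\ord\Nr(g)\bmod\ell\mid gO_Kg^{-1}\subset\calO\}$ is $\{0\}$ if
$\ell\nmid f$ or $\ell\mid h_0$. Otherwise it is $\Z/\ell\Z$.
\end{lem}

\begin{proof}
The residue of $\ord\Nr(g)$ depends only on the conjugated embedding.
Two embeddings $\varphi,\psi:O_K\to\calO$ that agree modulo $\rad\calO$
are conjugate under the unit $\sum\psi(a_k)\varphi(b_k)$, where
$\sum a_k\otimes b_k$ is the separability idempotent of $O_K$. Now
$\calO/\rad\calO$ is a product of matrix rings over
$\kappa=\Lambda/\rad\Lambda$. If $\ell\nmid f$, then
$(O_K/\pi)\otimes_\grk\kappa$ is a field, so all embeddings are
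$\calO^\times$-conjugate.

If $\ell\mid f$, fix $\iota:O_K\to\Lambda$. Up to
$\calO^\times$-conjugacy, the embeddings are the diagonal ones with
entries $\iota\sigma_k$, for arbitrary $\sigma_k\in\Gal(K/F)$. It
suffices to show that, for some generator $\sigma$, an element
$g\in A_0^\times$ conjugating $\iota$ to $\iota\sigma$ has
$\ord\Nr(g)\equiv h_0\pmod\ell$. For this we may replace $\iota$ by any
embedding into $A_0$. If $\ell\mid d$, take $K\subset D$ and take for
$g$ the scalar matrix of a uniformizer normalizing $K$. If $\ell\nmid d$,
then $\ell=h_0=2$. Take $K\subset\Mat_2(F)$ by the regular
representation, and $g=\sigma$, which has determinant $-1$.
\end{proof}

For $\ell=2$, this says that $(O_K,\calO)$ is pure exactly when (a1)
holds. For $i\geq1$ we use lattices and, as in \cite{AAC}, the
Bruhat--Tits tree.

\begin{lem}\label{lem:tree}
Let $d$ be odd.
\begin{enumerate}[label=\textup{(\arabic*)}]
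\item Fix an $O_D$-lattice $X\subset D^h$. The two classes of embeddings
$y$ are distinguished by the parity of the length of $(X+yX)/X$.
\item Let $h=2$. The $y$-stable lattices form one vertex $z_y$ of the
tree of $\GL_2(D)$, and every vertex occurs. Fix a vertex $z$, let $J_z$
be the radical of its maximal order, and let $a$ be the distance from
$z$ to $z_y$. Then $y\in J_z^{-a}\smallsetminus J_z^{1-a}$, and the
parity of $a$ distinguishes the two classes.
\end{enumerate}
\end{lem}

\begin{proof}
Stable lattices are modules over $O_K\otimes O_D$. This is the maximal
order of a division algebra, with uniformizer $\Pi$ and with residue
field quadratic over $\grk_D$. So any two stable lattices have even
relative length over $O_D$. The lattice $X+yX$ is stable, and $g$ shifts
lengths by $\ord\Nr(g)$. This gives (1).

If $h=2$, stable lattices have rank one over $O_K\otimes O_D$, so they
form one vertex. The group $\GL_2(D)$ is transitive on vertices. Choose
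a basis $e_1,e_2$ of a stable lattice such that $e_1,e_2\Pi^a$ span a
lattice in $z$. The reduction of $y$ has no invariant line, so its
off-diagonal entries in the basis $e_1,e_2$ are units. This gives (2).
\end{proof}

\begin{prop}\label{prop:inert}
Let $K/F$ be unramified and $i\geq1$. Then $(B,\calO)$ is pure if and
only if one of \textup{(a2)}, \textup{(a3)}, \textup{(a4)} holds.
\end{prop}

\begin{proof}
Note that $\ord a_0=2i$, and that $h$ is even when $d$ is odd.

\emph{Types M and C with $d$ even.} If $h=1$, the pair is mixed by
Lemma~\ref{lem:facts}(2) and \eqref{eq:norm}. If $h\geq2$, then $O_K$
embeds into $\Lambda$ in both classes by Lemma~\ref{lem:max}, and the
pair is mixed by Lemma~\ref{lem:opt}.

\emph{Type C with $d$ odd.} Choose $u\in O_D^\times\smallsetminus\Lambda$,
for instance $1+\Pi$. By Lemma~\ref{lem:facts}(3), $\bfx(1)$ and
$\bfx(\pi u)$ lie in $\Mat_2(\Lambda)$. Their lower left entries show
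that they are optimal, and $\eta_0(\pi u)=(-1)^d=-1$. Adding blocks
$\bfx(1)$ shows that the pair is mixed.

\emph{Type M with $d$ odd and $h=2$.} Here $\calO=\calI_k$. If $k$ is
odd, the element
$\left[\begin{smallmatrix}0&1\\ \Pi^k&0\end{smallmatrix}\right]$ of the
normalizer shows that the pair is mixed. Let $k$ be even. The order
$\calO$ is the intersection of two maximal orders at distance $k$. Let
$a$ be the larger of their distances to $z_y$. By Lemma~\ref{lem:tree},
$y$ is optimal exactly when $(i-1)d<a\leq id$. Now $a-k/2$ is the
distance from $z_y$ to the midpoint. So $a$ takes all values at least
$k/2$, and its parity gives the class. The pair is therefore pure
exactly when $d=1$ or $k=2id$.

\emph{Type M with $d$ odd and $h\geq4$.} Pairing consecutive coordinates
gives a block diagonal subring
$\calI_{k_1}\times\dots\times\calI_{k_{h/2}}$ of $\calO$. We have
$\bfx(\Pi^b)\in\calI_k$ whenever $k\leq b\leq2id$, and the class is
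given by the parity of $b$. So, by Lemma~\ref{lem:opt}, the pair is
mixed if all these levels are at most $2id$ and one is smaller.

All levels are at most $1$, except when $\calO$ has two blocks of odd
sizes $r_1,r_2$ and level $k\geq2$. Then one level is $k$ and the others
are $0$, so we must show that $k\leq2id$. Suppose not. Take an embedding
$y$ with $\pi^iy\in\calO$, let $y_1$ be its upper left block, and let
$P$ be the minimal polynomial of $\omega$. Then $P(y_1)$ has entries in
$\Pi^{k-2id}O_D$ and is topologically nilpotent. The reduced
characteristic polynomial of $y_1$ is thus congruent to a power of the
irreducible quadratic $P\bmod\pi$. Its degree $r_1d$ is odd, a
contradiction.

\emph{Type R.} We have $\eta_0(t)=-1$, so the pair is mixed for $m\geq2$
by Lemma~\ref{lem:t}. Let $m=1$, and consider embeddings $y\in A_0$. For
$b\geq1$ the element $\pi^by$ is topologically nilpotent, so it lies in
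$\Lambda$ if and only if it lies in $J$. Hence the set of all embeddings
$B\to\Lambda$ is stable under conjugation by $t$. It is nonempty, since
$O_K$ embeds into $\Mat_{h_0}(O_D)$ and $\pi\Mat_{h_0}(O_D)\subseteq J$.
So the pair is mixed if $Z$ is not a division algebra.

If $Z$ is a division algebra, then $r=1$. For $h_0=1$ use
Lemma~\ref{lem:facts}(2). For $h_0=2$ the index $d$ is odd, so no $y$
lies in $\Omega=\calI_1$. Optimality is then a condition involving $J$
alone, and it is preserved by $t$. Again the pair is mixed.

\emph{Type U with $d$ even.} By Lemma~\ref{lem:max}, $O_K$ embeds into
$\Omega$ in both classes. These embeddings map $B$ into $\Lambda$ by
Lemma~\ref{lem:facts}(3). The pair is mixed by Lemma~\ref{lem:opt}.

\emph{Type U with $d$ odd and $m\geq id$.} Put $X_0=O_D^2$ and
$R=\Lambda/(\Lambda\cap\pi^i\Omega)$. As $X_0/tX_0$ has $|\kappa|$
elements, $X_0$ is a cyclic $\Lambda$-module. By \eqref{eq:gr}, both $R$
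and $X_0/\pi^iX_0$ have $|\kappa|^{id}$ elements, so they are isomorphic
left $\Lambda$-modules. Put $X=X_0^r$. An element $\pi^iy\in\calO$ acts
on $X/\pi^iX\simeq R^r$ as a matrix over $R$. Its image is a right
$R$-module, so its size is a power of $|\kappa|=|\grk_D|^2$. This image
is isomorphic to $(X+yX)/X$, which therefore has even length. The pair
is pure by Lemma~\ref{lem:tree}(1).

\emph{Type U with $d$ odd and $m<id$.} For $y\in A_0$ let $a$ be the
distance from $z_y$ to the vertex of $\Omega$. Then $v(\pi^by)=bd-a$ and
$\ord\Nr(\pi^by)=2bd$. If $a\geq1$, it follows that $\pi^by$ lies in no
$\Omega^\times t^k$. So \eqref{eq:lead} gives
\begin{equation}\label{eq:U}
\pi^by\in\Lambda\iff bd-a\geq m\qquad(a\geq1).
\end{equation}
Both $a=0$ and $a=1$ give embeddings $B\to\Lambda$, so the pair is mixed
if $r\geq2$.

Let $r=1$. If $d=1$, then $a=0$ is not optimal because $i-1\geq m$, and
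\eqref{eq:U} forces $a=i-m$. The pair is pure. If $d\geq3$, then
$a=id-m$ is optimal, and so is $a=id-m-1$ provided it is positive. If it
is zero, choose $y\in\Omega$ with residue outside $\kappa$. This is
possible because the residue has $|\grk_D|^2-|\grk_D|>2$ conjugates, of
which at most two lie in $\kappa$. Then $\pi^iy\in J^m$, while
$\pi^{i-1}y\notin\Lambda$ by \eqref{eq:gr} with $k=(i-1)d<m$. In either
case the pair is mixed.
\end{proof}

\subsection{Step (III): the ramified primes}
Here $K/F$ is ramified, so $\chi$ has conductor $\delta\geq1$, and
$\delta=1$ exactly when $q$ is odd. We show that $(B,\calO)$ is pure if
and only if the conditions in (b) hold.

\begin{lem}\label{lem:nec}
If $(B,\calO)$ is pure, then $\calO$ has type R with $m\geq2$, we have
$M\simeq K$, and $\eta_0(j)=1$. For $n=2$ these conclusions already
follow from $\eta(\calN(\calO))=1$.
\end{lem}

\begin{proof}
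The type is R by \eqref{eq:norm} and Lemma~\ref{lem:facts}(1). Suppose
that $m=1$. Since $\Omega/J$ is commutative, $\Omega^\times$ normalizes
$\Lambda$, and $\eta_0(\Omega^\times)\neq1$. For $r=1$ this contradicts
\eqref{eq:norm}. For $r\geq2$, note that $O_K$ embeds into $O_F+J$. So
it embeds into $\Lambda$ in both classes, and Lemma~\ref{lem:opt} gives
a contradiction.

Thus $m\geq2$. By \eqref{eq:norm} and Lemma~\ref{lem:t}, $\eta_0$ is
trivial on $O_C^\times$ and on $t$. Hence $\chi$ is trivial on
$\Nm_{M/F}(M^\times)$, and $M\simeq K$. If $r=1$, then $\eta_0(j)=1$ by
\eqref{eq:norm}. If $r\geq2$, apply Lemma~\ref{lem:opt} to
$\diag(w,w,\dots,w)$ and $\diag(\bar w,w,\dots,w)$. When $r=1$, only the
normalizer has been used.
\end{proof}

From now on we assume the conclusions of Lemma~\ref{lem:nec}. By
\eqref{eq:sign}, they are the conditions of (b) other than (b1) and
(b2). We identify $K$ with $M$ and take $\omega=w$. The \emph{sign} of
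the embedding $gwg^{-1}$ is $\eta(g)$. Put
\[
s=w-\bar w,\qquad c=m+f-2f(\delta+i).
\]
We have $v(w)=f$, $v(\pi)=2f$ and $v(s)=f\delta$. Condition (b1) reads
$c>f(\delta-1)$.

We split an element $y\in A$ into its linear and conjugate-linear parts
with respect to $M$, as in the theory of pairs of quadratic embeddings
\cite[\S2]{HL}:
\[
y=\bar w+s(\lambda+\mu),\qquad\lambda\in\Mat_r(C),\quad
\mu\in\Mat_r(C)j.
\]

\begin{lem}\label{lem:pair}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The element $y$ is an embedding if and only if
$\lambda\mu=\mu\lambda$ and $\mu^2=\lambda^2-\lambda$.
\item If $y$ is an embedding and $\lambda$ is invertible, then
$g=\lambda-\mu$ satisfies $y=gwg^{-1}$ and
$\Nr(g)=\Nr_{\Mat_r(C)/M}(\lambda)$.
\item If $\pi^iy\in\calO$, then $v(\mu)\geq c$. The converse holds for
embeddings when $r=1$. So for $r=1$ and $i\geq1$, an embedding is
optimal exactly when $c\leq v(\mu)<c+2f$.
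\end{enumerate}
\end{lem}

\begin{proof}
(1) Using $\mu w=\bar w\mu$ and $\mu s=-s\mu$, we find
\[
y^2-(w+\bar w)y+w\bar w
=s^2(\lambda^2-\lambda-\mu^2)+s^2(\lambda\mu-\mu\lambda).
\]
The two terms lie in $\Mat_r(C)$ and $\Mat_r(C)j$ respectively.

(2) We have $(\lambda+\mu)g=\lambda$. So $g$ is invertible, and
$yg=\bar wg+s\lambda=gw$. View $A$ as a right $\Mat_r(C)$-module with
basis $1,j$. Left multiplication identifies $A\otimes_FM$ with
$\Mat_2(\Mat_r(C))$, and
\[
\lambda\mapsto\begin{bmatrix}\lambda&0\\0&\lambda'\end{bmatrix},\qquad
\mu\mapsto\begin{bmatrix}0&\mu'\\ \mu''&0\end{bmatrix}.
\]
By (1), $\mu''\lambda=\lambda'\mu''$ and
$\mu''\mu'=\lambda'^2-\lambda'$. The Schur complement
$\lambda'-\mu''\lambda^{-1}\mu'$ of $\lambda$ in $g$ is thus $1$, which
gives the formula.

(3) Write $\pi^iy=a+b\theta$ with $a,b\in\Mat_r(C)$. It lies in $\calO$
exactly when $v(a)\geq0$ and $v(b)\geq m$. Taking the commutator with
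$w$ gives
\begin{equation}\label{eq:comm}
\pi^is^2\mu=bwj.
\end{equation}
So $v(b)\geq m$ is equivalent to $v(\mu)\geq c$. If $r=1$, $v(b)\geq m$
and $v(a)<0$, then $\pi^iy\in a\Omega^\times$ has nonintegral norm. This
is impossible for an embedding.
\end{proof}

\begin{prop}\label{prop:suff}
If \textup{(b1)} holds, every embedding of $B$ into $\calO$ has sign $1$.
\end{prop}

\begin{proof}
We have $v(\mu^2)\geq2c>2f(\delta-1)\geq0$. The equation
$\nu^2-\nu=\mu^2$ has a solution $\nu=-\mu^2+\mu^4-\cdots$ given by a
power series in $\mu^2$ with integer coefficients. It lies in
$\Mat_r(C)$, commutes with $\lambda$ and $\mu$, and satisfies
$v(\nu)>2f(\delta-1)$. Since $(\lambda-\nu)(\lambda+\nu-1)=0$, the
element $e=(\lambda-\nu)(1-2\nu)^{-1}$ is an idempotent of $\Mat_r(C)$
commuting with $\lambda$, $\mu$ and $\nu$. Put
\[
y_0=ew+(1-e)\bar w,\qquad g=1-\nu-(2e-1)\mu.
\]
We claim that $yg=gy_0$. On the part $e=1$ we have $g=\lambda-\mu$, and
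this is the computation in Lemma~\ref{lem:pair}(2). On the part $e=0$ we
have $g=1-\lambda+\mu$, and $yg=\bar wg+s\mu=g\bar w$.

The pair $(1-\nu,(2e-1)\mu)$ satisfies the relations of
Lemma~\ref{lem:pair}(1). So $g$ is invertible and
$\Nr(g)=\Nr_{\Mat_r(C)/M}(1-\nu)$. All eigenvalues of $\nu$ have
$\ord>\delta-1$, and $\Nr(g)\in F$. Hence $\Nr(g)\in1+\pi^\delta O_F$
and $\eta(g)=1$. Finally, $y_0$ is $\GL_r(C)$-conjugate to a diagonal
matrix with entries $w$ and $\bar w$. It has sign $1$, because
$\eta(\GL_r(C))=1$ and $\eta_0(j)=1$.
\end{proof}

For the converse we take $r=1$ and $\lambda\in L\smallsetminus\{0,1\}$.
There is $\mu\in LMj$ with $\mu^2=\lambda^2-\lambda$ exactly when
$\chi_L(\lambda(1-\lambda))=\chi_L(-j^2)$, and the right side is $1$.
The resulting embedding has sign $\chi_L(\lambda)$, and
$v(\mu)=f\ord(\lambda(1-\lambda))$. So each element of
\[
T(a)=\{\chi_L(\lambda)\mid\lambda\in L\smallsetminus\{0,1\},\
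\chi_L(\lambda)=\chi_L(1-\lambda),\ \ord(\lambda(1-\lambda))=a\}
\]
is the sign of an embedding into $A_0$ with $v(\mu)=fa$. When $f=1$
these are all such signs, since an element of $M$ commuting with
$\mu\neq0$ lies in $F$.

\begin{lem}\label{lem:T}
Put $q_L=q^f$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $T(a)=\{1\}$ for $a\geq\delta$.
\item $T(\delta-1)=\{-1\}$ if $q_L=2$, or if $\delta=1$ and $q_L\leq5$.
Otherwise $T(\delta-1)=\{\pm1\}$.
\item For $a\leq\delta-2$, the set $T(a)$ is empty or $\{\pm1\}$. It is
nonempty if $a\geq1$, and empty if $a$ is negative and odd. For $a=0$ it
is nonempty exactly when $q_L>2$.
\item Let $q_L>2$ and $b\geq1$. Then $T(-2b)\neq\emptyset$ if
$\chi_L(-1)=1$ or $b\leq\delta-1$.
\end{enumerate}
\end{lem}

\begin{proof}
The character $\chi_L$ has conductor $\delta$. If $\delta\geq2$, then
$\tau(z)=\chi_L(1+\pi^{\delta-1}z)$ is a nontrivial additive character
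of $\kappa$. For $b\geq1$ put $W(b)=\{\chi_L(1-z)\mid\ord z=b\}$. This
set is $\{1\}$ for $b\geq\delta$, is $\tau(\kappa\smallsetminus\{0\})$
for $b=\delta-1$, and is $\{\pm1\}$ for $b<\delta-1$.

Choose a unit $u\equiv1\pmod{\pi^{\delta-1}}$ with $\chi_L(u)=-1$. When
$\ord z\geq1$, replacing $z$ by $uz$ changes $\chi_L(z)$ and preserves
$\chi_L(1-z)$. For $a\geq1$, one of $\lambda,1-\lambda$ has valuation
$a$, and it follows that $T(a)=W(a)$. For $a<0$ we must have $a=-2b$,
where $z=\lambda^{-1}$ has valuation $b$. The condition on $\lambda$
becomes $\chi_L(1-z)=\chi_L(-1)$. So $T(-2b)=\{\pm1\}$ if
$\chi_L(-1)\in W(b)$, and it is empty otherwise.

It remains to find $T(0)$. Let $\delta=1$ and $\epsilon=\pm1$. The
quadratic Jacobi sum equals $-\chi_L(-1)$. So the number of
$\lambda\in\kappa\smallsetminus\{0,1\}$ with
$\chi_L(\lambda)=\chi_L(1-\lambda)=\epsilon$ is
\[
\tfrac14\bigl(q_L-2-2\epsilon-\chi_L(-1)\bigr).
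\]
It vanishes exactly when $\epsilon=1$ and $q_L\in\{3,5\}$. Let
$\delta\geq2$. If $q_L=2$, then $\lambda$ and $1-\lambda$ cannot both be
units. If $q_L>2$, choose $\lambda$ so that they are. Adding
$\pi^{\delta-1}z$ to $\lambda$ multiplies $\chi_L(\lambda)$ and
$\chi_L(1-\lambda)$ by $\tau(z/\lambda)$ and $\tau(z/(1-\lambda))$. As
$\kappa$ has characteristic $2$, these are distinct nontrivial
characters of $z$. So all four pairs of signs occur.
\end{proof}

\begin{prop}\label{prop:conv}
If \textup{(b1)} fails, then $(B,\calO)$ is pure exactly when
\textup{(b2)} holds. In that case all optimal embeddings have sign $-1$.
\end{prop}

\begin{proof}
Put $u=\lceil c/f\rceil$, so $u\leq\delta-1$. Since $-1\in T(\delta-1)$,
Lemma~\ref{lem:pair}(3) gives an embedding $B\to\Lambda$ of sign $-1$.
The embedding $w$ has sign $1$. So the pair is mixed if $i=0$, and by
Lemma~\ref{lem:opt} also if $r\geq2$.

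Let $r=1$ and $i\geq1$. The set of signs of optimal embeddings contains
$T=T(u)\cup T(u+1)$, and equals it if $f=1$. By Lemma~\ref{lem:T}, $T$
has exactly one element if and only if
\[
u=\delta-2,\qquad T(\delta-2)=\emptyset,\qquad T(\delta-1)=\{-1\}.
\]
The last two conditions say that $(\delta,q_L)$ is $(1,3)$, $(1,5)$ or
$(2,2)$, that is, $q_L^\delta\leq5$. For $f=1$, the equation
$u=\delta-2$ reads $m=2i+3\delta-3$. This settles the case $f=1$.

Let $f\geq2$. Then $q_L>2$ and $q_L^\delta>5$, so it suffices to show
that $T\neq\emptyset$. This is clear from Lemma~\ref{lem:T} if
$u\geq-1$. Otherwise one of $u,u+1$ equals $-2b$ with $b\geq1$, and we
are done by Lemma~\ref{lem:T}(4) if $\chi_L(-1)=1$. If $\chi_L(-1)=-1$,
then $A_0=D$ by \eqref{eq:sign}. Take an optimal embedding $y$. It has
$v(y)=f$, so \eqref{eq:comm} gives $v(\mu)\geq2f-2f\delta$. As
$v(\mu)<c+2f$, we get $u\geq1-2\delta$. Hence $b\leq\delta-1$, and
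Lemma~\ref{lem:T}(4) applies again.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $F$ be global. If $K\not\subseteq\Sigma$, then $E=F$ and every
spinor genus is selected by Lemma~\ref{lem:global}.

Let $\ell=2$. By the same lemma, $B$ is selective if and only if
$K\subseteq\Sigma$ and $(B_\grp,\calO_\grp)$ is pure at every nonsplit
prime, and (III) then holds. By \eqref{eq:Sigma}, $K\subseteq\Sigma$ is
equivalent to $(\infty)$ together with $\eta(\calN(\calO_\grp))=1$ at
these primes. The latter follows from purity by \eqref{eq:norm}. Purity
is equivalent to (a) at inert primes by Lemma~\ref{lem:max} and
Proposition~\ref{prop:inert}. It is equivalent to (b) at ramified primes
by Lemma~\ref{lem:nec} and Propositions~\ref{prop:suff}
and~\ref{prop:conv}.

Let $\ell$ be odd. If $K\subseteq\Sigma$, then $K/F$ is cyclic and split
at $S_\infty$, and it is unramified by Lemma~\ref{lem:facts}(1). Assume
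these three properties. At an inert prime, \eqref{eq:res} shows that
$B_\grp$ has the same residue field as $K_\grp$, so $B_\grp$ is maximal.
Moreover $\ell\nmid h_0$, and $\ell\mid f$ exactly when $\ell\mid d$.
Now apply Lemma~\ref{lem:max}. If $\ell\mid d$ at some inert prime, then
$S_\grp=\Gal(E/F)$ there and $B$ is not selective. Otherwise
$\ord\Nr$ is constant modulo $\ell$ on $\calE_\grp$ at each inert prime,
and hence zero modulo $\ell$ on $\calN(\calO_\grp)$. Then
$K\subseteq\Sigma$ and every $S_\grp$ has one element. This proves (II)
and (III).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quat}]
Assume that $K\subseteq\Sigma$. At an inert prime, $\calN(\calO_\grp)$
then has no element with $\ord\Nr$ odd. This excludes $d=2$, the orders
$\calI_k$ with $k$ odd, and type R, where $t$ normalizes $\calO_\grp$
because $f=1$. So (a) holds. Condition $(\infty)$ holds as well, and
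Lemma~\ref{lem:nec} reduces (b) to (b1) or (b2).
\end{proof}

\section{Examples}\label{sec:ex}

We use that a quaternion order containing a maximal quadratic order is
Bass \cite[Proposition~1.11]{Br}, and that the Bass property is Morita
invariant \cite[\S4]{Dr}.

\begin{ex}
Let $H$ be the Hurwitz order, $K=\Q(\sqrt{-1})$, and
$\calO=O_K+(1+\sqrt{-1})^5H$. At $2$ we have type R with $m=5$ and
$q=\delta=2$. The order $O_K$ is selective by (b1), and $\Z[2\sqrt{-1}]$
is selective by (b2). They select complementary halves, since their
signs at $2$ are opposite. For $\Z[4\sqrt{-1}]$ we have $c=-2$ and
$T(-2)=\{\pm1\}$, so every spinor genus is selected.
\end{ex}

\begin{ex}
Let $p\equiv1\pmod4$ be prime and $K=\Q(\sqrt p)$. Let
$\Lambda\subset\Mat_2(\Q)$ be maximal away from $p$, with
$\Lambda_p=\Z_p[\sqrt p]+J^m$, where $\sqrt p$ generates the radical $J$
of $\calI_1$. Take $\calO=\Mat_r(\Lambda)$ with $r\geq2$. Every order
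$B=\Z+NO_K$ satisfies \eqref{eq:local}, by the regular representation
away from $p$ and by Lemma~\ref{lem:opt} at $p$. It is selective exactly
when $m\geq2\ord_p(N)+2$ and no prime inert in $K$ divides $N$. For
$r=1$ the inert primes impose no condition.
\end{ex}

We end with subfields of composite degree, where
Theorem~\ref{thm:main}(III) partly survives.

\begin{prop}\label{prop:coset}
Let $\scrG$ be a genus of Bass orders, and let $B$ be a Bass order
satisfying \eqref{eq:local} in a separable subfield $K$ of any degree.
Suppose that each $A_\grp$ is split or a division algebra. Put
$E=K\cap\Sigma$, and suppose that $4\nmid[E:F]$ or that no prime
ramifies in $E$. Then the selected spinor genera form one orbit of
$\Gal(\Sigma/E')$, for a subfield $E'\subseteq E$ with $\Gal(E/E')$
killed by $2$. If $[E:F]$ is odd, their proportion is $1/[E:F]$.
\end{prop}

\begin{proof}
Let $G\supseteq I$ be the decomposition and inertia groups of $\grp$ in
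$\Gal(E/F)$. Then $|I|\leq2$ by Lemma~\ref{lem:facts}(1). If $A_\grp$ is
a division algebra, then $G=I$ by Lemma~\ref{lem:facts}(2). If it is
split, choose an $\calO_\grp$-lattice $X\subset F_\grp^n$. For
$g,g'\in\calE_\grp$, both $gX$ and $g'X$ are $B_\grp$-lattices. So
$\ord\det(g^{-1}g')$ is an integer combination of the residue degrees of
the maximal ideals of $B_\grp$. By \eqref{eq:res}, twice each of these
degrees is divisible by $|G/I|$.

In both cases $S_\grp$ lies in a coset of a subgroup of order dividing
$2|I|$. Under either hypothesis on $E$, that order is at most $2$. So
$S_\grp$ is itself a coset of a subgroup of order at most $2$, and
Lemma~\ref{lem:global} applies.
\end{proof}

The hypothesis on $E$ cannot be removed. Let $\Lambda\subset\Mat_2(\Q)$
be maximal away from $5$ and $13$, with $\Lambda_5=\Z_5+J$ and
$\Lambda_{13}=\Z_{13}[\sqrt{13}]+J^2$ as in the last example. Put
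\[
\calO=\Mat_2(\Lambda)\subset\Mat_4(\Q),\qquad
K=\Q(\sqrt5,\sqrt{13}),\qquad B=\Z+\sqrt5\,O_K.
\]
The order $\calO$ is Bass, and so is $B$ because $[O_K:B]=5$.

\begin{prop}\label{prop:counter}
The genus of $\calO$ consists of four conjugacy classes, and $B$ embeds
optimally into exactly three of them.
\end{prop}

\begin{proof}
Let $p\in\{5,13\}$. Since $\Lambda_p$ is local, $\calN(\calO_p)$ is
generated by $\calO_p^\times$ and the scalar matrices over
$\calN(\Lambda_p)$. Also
$\Nr(\calO_p^\times)=\Nr(\Lambda_p^\times)=\Z_p^{\times2}$. So
$\Nr(\calN(\calO_p))=\Q_p^{\times2}$. At the other primes this group is
$\Z_p^\times\Q_p^{\times4}$. Hence $\Sigma=K$, and there are four
classes. Both $K_5$ and $K_{13}$ are fields, and their norm groups are
the groups of squares.

For $p\neq5,13$, the set $S_p$ has one element, because all
$B_p$-lattices in $K_p$ are principal. At $13$, the maximal order
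$B_{13}$ embeds into $\Mat_2(\Z_{13}[\sqrt{13}])\subset\calO_{13}$. The
maximal orders of $\Q_{13}(\sqrt5)$ and $\Q_{13}(\sqrt{13})$ form pure
pairs with $\calO_{13}$, by (a1) and (b1). So $S_{13}$ has one element.
By Lemma~\ref{lem:global} it remains to show that $|S_5|=3$.

We complete at $5$, drop the subscript, and identify $\Q_5^4$ with $K$.
The conjugates of $\calO$ are the endomorphism rings of the triples
$(X_0,X_1,\gamma)$, where $X_0\supset X_1\supset5X_0$ are lattices and
$\gamma:X_0/X_1\to X_1/5X_0$ is an isomorphism. Lift a basis of
$X_0/X_1$ to $e_1,e_2$, and lift its image under $\gamma$ to
$e_1',e_2'$. Then $e_1\wedge e_2\wedge e_1'\wedge e_2'$ is well defined
modulo $\Q_5^{\times2}$, and $g\in\GL_4(\Q_5)$ multiplies it by
$\det g$. So $|S_5|$ is the number of values of this invariant on
triples whose ring meets $K$ in $B$. We may scale triples by $K^\times$.

Put $w=\sqrt5$, $s=\sqrt{13}$ and $\xi=1\wedge s\wedge w\wedge sw$. A
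$B$-lattice $X$ satisfies $wO_KX\subset X\subseteq O_KX$, so it is a
multiple of $O_K$ or of $B$. As $[X_0:X_1]=25$, the lattices $X_0,X_1$
are of the same kind.

First let $X_0=O_K$ and $X_1=wO_K$. Then $B$ acts by scalars on both
quotients. Write $\gamma=w\gamma_0$, with $\gamma_0$ an $\F_5$-linear
automorphism of $\F_{25}$. The invariant is $\det(\gamma_0)\xi$, and the
embedding is optimal exactly when $\gamma_0$ is not $\F_{25}$-linear.
The choices $\diag(1,-1)$ and $\diag(1,2)$ in the basis $1,s$ give both
square classes of units.

Next let $X_0=B$ and $X_1=w\beta B$ with $\beta\in O_K^\times$. For
$a\in O_K$, the element $wa$ kills $X_0/X_1$ exactly when
$a\in\F_5\beta$ modulo $w$. It kills $X_1/5X_0$ exactly when
$a\in\F_5\beta^{-1}$ modulo $w$. So a $B$-linear $\gamma$ can exist only
if $\beta^2\in\F_5$ modulo $w$, and we may take $\beta=1$ or $\beta=s$.
Multiplication by $w\beta$ is then one such $\gamma$. The others differ
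from it by units of $B/X_1\simeq\F_5[x]/(x^2)$, which have square
determinant. These embeddings are optimal because $X_0=B$. Their
invariants are
\[
1\wedge sw\wedge w\wedge5s=-5\xi\qquad\text{and}\qquad
1\wedge w\wedge sw\wedge5s=5\xi,
\]
which agree because $-1$ is a square in $\Q_5$. Hence $|S_5|=3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAC} M.~Arenas, L.~Arenas-Carmona and J.~Contreras, \emph{On
optimal embeddings and trees}, J. Number Theory 193 (2018), 91--117.

\bibitem{AC03} L.~Arenas-Carmona, \emph{Applications of spinor class
fields: embeddings of orders and quaternionic lattices}, Ann. Inst.
Fourier 53 (2003).

\bibitem{AC12} L.~Arenas-Carmona, \emph{Representation fields for
commutative orders}, Ann. Inst. Fourier 62 (2012).

\bibitem{Br} J.~Brzezinski, \emph{On automorphisms of quaternion
orders}, J. Reine Angew. Math. 403 (1990).

\bibitem{Ch} C.~Chevalley, \emph{L'arithm\'etique dans les alg\`ebres de
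matrices}, Hermann, Paris, 1936.

\bibitem{CF} T.~Chinburg and E.~Friedman, \emph{An embedding theorem for
quaternion algebras}, J. London Math. Soc. 60 (1999).

\bibitem{Dr} Yu.~A. Drozd, \emph{Rejection lemma and almost split
sequences}, arXiv:2004.01911.

\bibitem{DKR} Yu.~A. Drozd, V.~V. Kirichenko and A.~V. Roiter, \emph{On
hereditary and Bass orders}, Izv. Akad. Nauk SSSR Ser. Mat. 31 (1967),
1415--1436.

\bibitem{EHH} A.~G. Earnest, J.~S. Hsia and D.~C. Hung, \emph{Primitive
representations by spinor genera of ternary quadratic forms}, J. London
Math. Soc. 50 (1994).

\bibitem{HN} H.~Hijikata and K.~Nishida, \emph{Classification of Bass
orders}, J. Reine Angew. Math. 431 (1992).

\bibitem{HL} B.~Howard and Q.~Li, \emph{Intersections in Lubin--Tate
space and biquadratic fundamental lemmas}, arXiv:2010.07365.

\bibitem{LW} L.~S. Levy and R.~Wiegand, \emph{Dedekind-like behavior of
rings with $2$-generated ideals}, J. Pure Appl. Algebra 37 (1985).

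\bibitem{LS} B.~Linowitz and T.~R. Shemanske, \emph{Embedding orders
into central simple algebras}, J. Th\'eor. Nombres Bordeaux 24 (2012),
405--424.

\bibitem{Mac} C.~Maclachlan, \emph{Optimal embeddings in quaternion
algebras}, J. Number Theory 128 (2008), 2852--2860.

\bibitem{PX} D.~Peng and J.~Xue, \emph{Optimal spinor selectivity for
quaternion Bass orders}, arXiv:2012.01117.

\bibitem{Re} I.~Reiner, \emph{Maximal orders}, Oxford University Press,
2003.

\bibitem{Vo} J.~Voight, \emph{Quaternion algebras}, Graduate Texts in
Mathematics 288, Springer, 2021.

\bibitem{XX} J.~Xie and F.~Xu, \emph{Integral embeddings of central
simple algebras over number fields}, arXiv:2502.04743.

\bibitem{XY} J.~Xue and C.-F. Yu, \emph{Optimal spinor selectivity for
quaternion orders}, arXiv:2207.12736.

\bibitem{Ya} Y.~Yang, \emph{Optimal embeddings for maximal orders of
central simple algebras of degree 3 over number fields},
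arXiv:2605.03661.

\end{thebibliography}
\end{document}
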